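\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Cluster Monomials and Demazure Crystals at $q=0$]
{Cluster Monomials on Double Bruhat Cells and Monomial Realizations of Demazure Crystals at $q=0$}
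\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple algebraic group, or a symmetrizable Kac--Moody group, and let $G^{u,v}$ be a double Bruhat cell. For $G={\rm SL}_{r+1}(\C)$, $v=e$ and special $u$, Kanakubo and Nakashima showed that each initial cluster variable is the sum of the monomials of a Demazure crystal. We extend this to all types, all cluster monomials and all pairs $(u,v)$ given by an adapted word. After an explicit quadratic normalization, the quantum Laurent expansion of a cluster monomial is regular at $q=0$. Its value there is the sum, with all coefficients equal to one, over an explicit disjoint union of Demazure crystals. An initial cluster variable gives a single Demazure crystal. We determine exactly when the same formula holds at $q=1$, and we show that adaptedness is necessary.
\end{abstract}

\maketitle

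\section{Introduction}

Cluster monomials were introduced to describe elements of upper global bases, and a crystal is what remains of a global basis at $q=0$. We show that the passage to $q=0$ can be performed directly on Laurent expansions, and that it turns cluster monomials into Demazure crystals.

Let $G^{u,v}=BuB\cap B_-vB_-$ be a double Bruhat cell and $L^{u,v}\subset G^{u,v}$ the reduced cell. By \cite{BFZ}, a reduced word $\bi$ gives a seed on $G^{u,v}$ consisting of generalized minors $\Delta(k;\bi)$. For $v=e$ the word $\bi=(i_1,\dots,i_n)$ also gives coordinates $\tau_1,\dots,\tau_n$ on $L^{u,e}$, in which these minors become Laurent polynomials $\Delta^L(k;\bi)$. Put $d=i_k$, let $Y$ be the product of the $\tau_l^{-1}$ with $l>k$ and $i_l=d$, and let $M$ be the number of its factors. For $G={\rm SL}_{r+1}(\C)$ and a left factor $\bi$ of $(1,\dots,r,1,\dots,r-1,\dots,1,2,1)$, Kanakubo and Nakashima \cite{KN1} proved that
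\begin{equation}\label{KN}
\Delta^L(k;\bi)=\sum_{b\in B^-_{u_{\le k}}(-M\Lambda_d)}\mu_Y(b).
\end{equation}
Here $u_{\le k}=s_{i_1}\cdots s_{i_k}$, the sum runs over a lower Demazure crystal, and $\mu_Y$ is the monomial realization with lowest weight monomial $Y$.

To see what happens in other types, take type $G_2$ with $a_{12}=-3$, $\bi=(1,2,1,2,1,2)$ and $k=2$. Put
\[
Y=\frac1{\tau_4\tau_6},\quad Y'=\frac{\tau_2}{\tau_3^3\tau_6},\quad
Y''=\frac{\tau_2\tau_4}{\tau_3^3\tau_5^3},\quad
A_1=\frac{\tau_1\tau_3}{\tau_2},\quad A_3=\frac{\tau_3\tau_5}{\tau_4}.
\]
The Demazure crystal $B^-_{s_1s_2}(-2\Lambda_2)$ is the following graph, in which $\tilde e_2$ acts downwards and $\tilde e_1$ to the right (only the arrows needed to generate it are drawn):
\begin{equation}\label{graph}
\begin{array}{l}
Y\\ \downarrow\\
Y'\to Y'A_1\to Y'A_1^2\to Y'A_1^3\\ \downarrow\\
Y''\to Y''A_1\to Y''A_1^2\to Y''A_1^3\to Y''A_1^3A_3\to Y''A_1^3A_3^2\to Y''A_1^3A_3^3 .
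\end{array}
\end{equation}
The minor is
\[
\Delta^L(2;\bi)=Y+Y'(1+A_1)^3+Y''(1+A_1+A_1A_3)^3 .
\]
It has coefficients greater than one, and three of its fifteen monomials lie outside \eqref{graph}. Its set of monomials is not even stable under $\tilde f_1$. However, in the $q$-analogue of the minor the coefficient of $Y''A_1^aA_3^b$ is $\genfrac[]{0pt}{}3a\genfrac[]{0pt}{}ab$. After multiplication by $q^{a(3-a)+b(6-a-b)}$, its lowest term is $q^{2b(3-a)}$. At $q=0$ exactly the monomials in the last row of \eqref{graph} survive, each with coefficient one.

We prove that this happens in general. Let $G$ be of any symmetrizable type, and let $\bi$ be a reduced word of $u$ followed by a reduced word of $v^{-1}$. Assume that $\bi$ is \emph{adapted}, that is, letters which are joined in the Dynkin diagram alternate. Our results are as follows.
\begin{itemize}
\item At $q=0$, \emph{every} cluster monomial on $L^{u,v}$ is the sum, with all coefficients one, over an explicit disjoint union of Demazure crystals (Theorem~\ref{main}). Each initial cluster variable gives one Demazure crystal. In particular, \eqref{KN} holds at $q=0$ in all types (Corollary~\ref{initial}).
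\item At $q=1$, the monomials of these crystals occur with positive coefficients. They are precisely the monomials that cannot be cancelled by higher terms (Theorem~\ref{classical}).
\item We characterize the cluster monomials for which the formula is exact at $q=1$ (Theorem~\ref{exact}). The theorem of \cite{KN1} is a special case.
\item For every reduced word that is not adapted, \eqref{KN} fails for some $k$, however the coefficients are normalized (Proposition~\ref{necessary}). For a simple algebraic group, arbitrary $(u,v)$ can still be treated by using more variables (Remark~\ref{alluv}).
\end{itemize}
We do not obtain closed formulas for the coefficients at $q=1$.

Outside type A, formula \eqref{KN} with positive coefficients was proved in \cite{KN2} for classical groups and $M=1$. It is remarked there that Demazure crystals do not seem to suffice for the other minors. For the square of a Coxeter element of a classical group, where the cluster algebra has finite type, all cluster variables are treated in \cite{KN3,Ka}.

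In simply-laced finite type the minors of an adapted word are truncated $q$-characters \cite{HL}, and several of our ideas come from that subject. Nakajima \cite{Nj} proved that the monomials of a \emph{standard} module form a crystal, and that their coefficients are Poincar\'e polynomials of connected varieties. So for standard modules a specialization at zero is implicit in his work, and our normalizing exponent is his, with symmetrizers inserted. These product monomial crystals were studied in \cite{KTWWY}, and Gibson \cite{Gi} showed that their truncations are unions of Demazure crystals. Definition~\ref{defB} is a variant of Gibson's recursion in which only one of his two operations is applied at each position. Our crystals may be viewed as truncated counterparts of the maximally singular crystals of \cite{KLLPW}. What is new here is that they are the limits of cluster monomials, in all symmetrizable types. The main observation is that the higher quantum Serre relations degenerate at $q=0$ to equalities between coefficients of neighbouring monomials (Proposition~\ref{serre}).

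\section{Factorization and adapted words}

\subsection{Double Bruhat cells}
Let $(a_{ij})_{i,j\in I}$, $a_{ij}=\langle h_i,\alpha_j\rangle$, be a generalized Cartan matrix, and let $\kappa_i$ be positive integers with $\kappa_ia_{ij}=\kappa_ja_{ji}$. Let $G$ be the simply connected Kac--Moody group, with the usual subgroups $B,B_-,N,N_-,H$ and Weyl group $W$. Put $x_i(t)=\exp(te_i)$, $y_i(t)=\exp(tf_i)$ and
\[
\bar s_i=x_i(-1)y_i(1)x_i(-1),\qquad x_{-i}(t)=y_i(t)t^{-h_i}=x_i(t^{-1})\bar s_ix_i(t).
\]
The generalized minors are $\Delta_{w\Lambda_d,w'\Lambda_d}(x)=\Delta_{\Lambda_d}(\bar w^{-1}x\bar w')$, where $\Delta_{\Lambda_d}$ is the principal minor. We have $G^{u,v}=H\cdot L^{u,v}$ with $L^{u,v}=N\bar uN\cap B_-\bar vB_-$. Cluster variables on $G^{u,v}$ are homogeneous for $H$, so it is enough to study them on $L^{u,v}$.

\subsection{Words}
Let $\bi=(i_1,\dots,i_n)$ be a word in $I$, not necessarily reduced. We denote by $l^+$ and $l^-$ the next and the previous position of the letter $i_l$, and by $e(\bi)$ the set of $l$ for which $l^+$ exists. Let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$, and write $\tau^\zeta=\prod_l\tau_l^{\zeta_l}$. For $l\in e(\bi)$ define $\ba_l\in\Z^n$ by
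\[
A_l=\tau^{\ba_l}=\tau_l\tau_{l^+}\prod_{l<p<l^+}\tau_p^{a_{i_p,i_l}} .
\]
The $\ba_l$, $l\in e(\bi)$, and the $\be_l$, $l\notin e(\bi)$, form a basis of $\Z^n$. We write $\zeta\succeq\gamma$ if $\zeta-\gamma\in\sum_l\Z_{\ge0}\ba_l$. We call $\gamma$ \emph{antidominant} if all $\gamma_l\le0$. A Laurent polynomial is \emph{pointed at} $\gamma$ if it contains $\tau^\gamma$ with coefficient $1$ and all its exponents are $\succeq\gamma$.

\begin{defn}
The word $\bi$ is \emph{adapted} if, whenever $a_{ij}<0$, exactly one letter $j$ lies between any two consecutive letters $i$.
\end{defn}

The words of \cite{KN1,KN2} and all powers of a Coxeter word are adapted, and so is every segment of an adapted word. In an adapted word,
\begin{equation}\label{alt}
k<l<k^+\iff l<k^+<l^+\qquad(k,l\in e(\bi),\ a_{i_k,i_l}<0).
\end{equation}

\subsection{Factorization}
Put $x^L_\bi(\tau)=x_{-i_1}(\tau_1)\cdots x_{-i_n}(\tau_n)$. Since $N\bar s_iN=\bigsqcup_{z\in\C}x_i(z)\bar s_iN$, there are unique functions $z_l=z_l(\tau)$ such that the elements
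\[
g_{k,m}=x_{i_{k+1}}(z_{k+1})\bar s_{i_{k+1}}\cdots x_{i_m}(z_m)\bar s_{i_m}\qquad(0\le k\le m\le n)
\]
satisfy $g_{0,m}N=x_{-i_1}(\tau_1)\cdots x_{-i_m}(\tau_m)N$ for all $m$. For $d\in I$ we set
\[
\Delta_d(k,m)=\Delta_{\Lambda_d}(g_{k,m}),\qquad \gamma_d(k,m)=-\sum_{k<l\le m,\ i_l=d}\be_l .
\]
Then $z_l=\Delta_{i_l}(l-1,l)$ and $\Delta_d(0,m)=\tau^{\gamma_d(0,m)}$. The next proposition is a concrete form of the comparison between double Bruhat cells and Bott--Samelson cells in \cite{SW}.

\begin{prop}\label{chart}
Let $(i_1,\dots,i_{n'})$ and $(i_{n'+1},\dots,i_n)$ be reduced words of $u$ and $v^{-1}$. There is a regular map $x^{u,v}_\bi\colon(\C^\times)^n\to L^{u,v}$, equal to $x^L_\bi$ if $v=e$, such that
\[
\Delta_{s_{i_1}\cdots s_{i_k}\Lambda_d,\ s_{i_{n'+1}}\cdots s_{i_m}\Lambda_d}\circ x^{u,v}_\bi=\Delta_d(k,m)\qquad(k\le n'\le m).
\]
In particular, $\Delta^L(k;\bi)=\Delta_{i_k}(k,n)$ if $v=e$.
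\end{prop}

\begin{proof}
Put $w=v^{-1}$. Write $g_{0,n}=x^L_\bi(\tau)n_1n_2$ with $n_1\in N\cap\bar w^{-1}N_-\bar w$ and $n_2\in N\cap\bar w^{-1}N\bar w$. Define
\[
x=x^{u,v}_\bi(\tau)=x^L_\bi(\tau)n_1\bar w^{-1}=g_{0,n}n_2^{-1}\bar w^{-1}.
\]
The first expression shows that $x\in B_-\bar vB_-$. Write $w=w'w''$ with $w'=s_{i_{n'+1}}\cdots s_{i_m}$. Since the word of $w$ is reduced, $g_{m,n}\in N\bar w''$ and $\bar w''n_2(\bar w'')^{-1}\in N$. Hence $x\bar w'\in g_{0,m}N$. For $m=n'$ this gives $x\in N\bar uN$. Finally $g_{0,k}\in\bar s_{i_1}\cdots\bar s_{i_k}N_-$ for $k\le n'$, and the formula follows.
\end{proof}

\section{Monomial realizations of crystal bases}

\subsection{Monomial realizations}
Fix integers $p_{j,i}$, $j\ne i$, with $p_{j,i}+p_{i,j}=1$. Let $\mathcal Y$ be the set of Laurent monomials $Y=\prod Y_{s,i}^{\zeta_{s,i}}$ in variables $Y_{s,i}$, $s\in\Z$, $i\in I$. Put
\begin{gather*}
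\wt Y=\sum_{s,i}\zeta_{s,i}\Lambda_i,\qquad
\varphi_i(Y)=\max_s\sum_{t\le s}\zeta_{t,i},\qquad
\varepsilon_i(Y)=\varphi_i(Y)-\langle h_i,\wt Y\rangle,\\
A_{s,i}=Y_{s,i}Y_{s+1,i}\prod_{j\ne i}Y_{s+p_{j,i},j}^{a_{j,i}}.
\end{gather*}
Weights of crystals are recorded only through their values on the $h_i$. If $\varphi_i(Y)>0$, then $\tilde f_iY=A_{s,i}^{-1}Y$, where $s$ is the smallest index attaining the maximum. If $\varepsilon_i(Y)>0$, then $\tilde e_iY=A_{s,i}Y$, where $s$ is the largest such index. Otherwise the operators give $0$. Thus
\begin{equation}\label{signs}
\tilde f_iY=A_{s,i}^{-1}Y\ \Rightarrow\ \zeta_{s,i}>0\ge\zeta_{s+1,i},\qquad
\tilde e_iY=A_{s,i}Y\ \Rightarrow\ \zeta_{s,i}\ge0>\zeta_{s+1,i}.
\end{equation}

\begin{thm}[\cite{K2,Nj}]
The set $\mathcal Y$ is a crystal. If $\varphi_i(Y)=0$ for all $i$, there is an isomorphism $\mu_Y$ from the lowest weight crystal $B^-(\wt Y)$ onto the connected component of $Y$.
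\end{thm}

We identify $\tau_l$ with $Y_{s,i}$ if $l$ is the $(s+1)$-st position of the letter $i$ in $\bi$. If $\bi$ is adapted, we order $I$ by first appearance in $\bi$, putting absent letters last. We take $p_{j,i}=1$ if $j$ precedes $i$, and $p_{j,i}=0$ otherwise. Then $A_l=A_{s,i}$ for $l\in e(\bi)$.

\subsection{Demazure crystals}
For a subset $\mathcal S$ of a crystal, put $\mathcal E_i\mathcal S=\{\tilde e_i^kb\mid b\in \mathcal S,\ k\ge0\}\setminus\{0\}$. Let $v_\lambda$ be the lowest weight element of $B^-(\lambda)$. The \emph{lower Demazure crystal} is $B^-_w(\lambda)=\mathcal E_{j_1}\cdots\mathcal E_{j_m}\{v_\lambda\}$, where $(j_1,\dots,j_m)$ is a reduced word of $w$. We write $s_i*w=\max(w,s_iw)$.

\begin{thm}\label{dem}
\begin{enumerate}
\item[(i)] {\rm(\cite{K1})} The set $B^-_w(\lambda)$ depends only on $w$, the set $B^-_w(\lambda)\cup\{0\}$ is stable under all $\tilde f_i$, and $\mathcal E_iB^-_w(\lambda)=B^-_{s_i*w}(\lambda)$.
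\item[(ii)] {\rm(\cite{LLM,J})} The intersection of $B^-_w(\lambda)\otimes v_{\lambda'}$ with a connected component of $B^-(\lambda)\otimes B^-(\lambda')$ is empty or a lower Demazure crystal of that component.
\end{enumerate}
\end{thm}

As in \cite{KN1}, the \emph{Demazure polynomial} with positive integer coefficients $C=(c(b))$ is
\[
D^-_w[\lambda,Y;C]=\sum_{b\in B^-_w(\lambda)}c(b)\mu_Y(b),
\]
and $C=\mathbf 1$ means that all $c(b)=1$.

\begin{defn}\label{defB}
Let $\bi$ be adapted and $\gamma\in\Z^n$ antidominant. We set
\[
\BB(\gamma)=\cO_1\cO_2\cdots\cO_n\{1\},\qquad
\cO_l=\begin{cases}\mathcal E_{i_l}&\text{if }\gamma_l=0,\\
\text{multiplication by }\tau_l^{\gamma_l}&\text{if }\gamma_l<0.\end{cases}
\]
\end{defn}

We shall see in Proposition~\ref{KB} that
\begin{equation}\label{decomp}
\BB(\gamma)=\bigsqcup_j\mu_{Y_j}\big(B^-_{w_j}(\lambda_j)\big)
\end{equation}
for some $w_j\in W$, where the $Y_j$ are the lowest weight monomials in $\BB(\gamma)$ and $\lambda_j=\wt Y_j$.

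\section{Cluster algebras and generalized minors}

\subsection{Cluster algebras on double Bruhat cells}
For a word $\bi$ put $\sx_m=\Delta_{i_m}(0,m)=\prod_{l\le m,\,i_l=i_m}\tau_l^{-1}$. The exponent of $\sx_l$ in $\tau^\zeta$ is $\zeta_{l^+}-\zeta_l$ if $l\in e(\bi)$, and $-\zeta_l$ otherwise. Let $\cA(\bi)$ be the cluster algebra with initial extended cluster $(\sx_1,\dots,\sx_n)$, mutable indices $e(\bi)$, and exchange matrix $(b_{kl})$ defined by $\prod_k\sx_k^{b_{kl}}=A_l$. Frozen variables are not inverted. A \emph{cluster monomial} is a monomial with nonnegative exponents in one extended cluster.

\begin{thm}[\cite{SW}, {\cite[Sections 6, 8]{Q2}}; see also \cite{CQW}]\label{seeds}
Shrink $\bi$ to the empty word by deleting one letter at a time from either end. Record the deleted letters, with a minus sign for those deleted on the left. The nonconstant functions $\Delta_d(k,m)$, where $(i_{k+1},\dots,i_m)$ runs through $\bi$ and the words obtained, form an extended cluster of $\cA(\bi)$. Up to an overall sign, its exchange matrix is the one attached in \cite{BFZ} to the recorded signed word, without the rows of the constant functions. The function $\Delta_d(k,m)$ is pointed at $\gamma_d(k,m)$.
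\end{thm}

In the situation of Proposition~\ref{chart}, every shuffle of the words of $u$ and $v$ can be recorded in this way. Hence $x^{u,v}_\bi$ is birational. It identifies the cluster monomials of $G^{u,v}$ \cite{BFZ,Wi}, restricted to $L^{u,v}$, with the cluster monomials of $\cA(\bi)$.

\subsection{Quantum cluster monomials}
Let $\bi$ be adapted. There is an integral bilinear form $\theta$ on $\Z^n$ such that
\begin{equation}\label{theta}
\theta(\ba_l,\zeta)=\kappa_{i_l}\zeta_l,\qquad\theta(\zeta,\ba_l)=\kappa_{i_l}\zeta_{l^+}\qquad(l\in e(\bi),\ \zeta\in\Z^n).
\end{equation}
Indeed, the $\ba_l$ are part of a basis, so we only need $\kappa_{i_l}(\ba_k)_l=\kappa_{i_k}(\ba_l)_{k^+}$. This is clear if $i_k=i_l$ or $a_{i_k,i_l}=0$, and it follows from \eqref{alt} otherwise. Put $Q(\zeta)=\theta(\zeta,\zeta)$. Then
\begin{equation}\label{Qline}
Q(\zeta+s\ba_l)=Q(\zeta)+\kappa_{i_l}s(\zeta_l+\zeta_{l^+}+s).
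\end{equation}
For $\zeta=\gamma+\sum_lt_l\ba_l$ we define
\begin{equation}\label{nu}
\nu_\gamma(\zeta)=Q(\gamma)-Q(\zeta)=-\sum_{l\in e(\bi)}\kappa_{i_l}t_l(\zeta_l+\gamma_{l^+}).
\end{equation}

Let $\mathcal T$ be the $\Z[q^{\pm1}]$-algebra with basis $\tau^\zeta$, $\zeta\in\Z^n$, and product
\[
\tau^\zeta\tau^\eta=q^{\theta(\eta,\zeta)-\theta(\zeta,\eta)}\tau^{\zeta+\eta}.
\]
By \eqref{theta}, this product is compatible with the exchange matrix in the sense of \cite{BZ2}, with our $q$ in the role of $q^{\pm1/2}$. So each cluster monomial lifts to a \emph{quantum cluster monomial}
$X=\sum_\zeta c_X(\zeta)\tau^\zeta\in\mathcal T$, from which it is recovered at $q=1$. The coefficients $c_X(\zeta)$ are invariant under $q\mapsto q^{-1}$, and they do not depend on the choice of $\theta$ \cite{T}.

The lift $Z_l$ of $z_l$ is pointed at $-\be_l$. For antidominant $\gamma$, let $Z(\gamma)$ be the product $Z_n^{-\gamma_n}\cdots Z_1^{-\gamma_1}$, multiplied by the power of $q$ that makes it pointed at $\gamma$. We use the following theorem of Qin, which says that quantum cluster monomials lie in the Kazhdan--Lusztig basis attached to the $Z(\gamma)$. For reduced words it expresses that they lie in the upper global basis \cite{KKKO,Q1}.

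\begin{thm}[{\cite[Section 8]{Q2}}]\label{qin}
Every quantum cluster monomial $X$ is pointed at an antidominant $\gamma$, and
\begin{equation}\label{KL}
X\in Z(\gamma)+\sum_{\gamma'\succ\gamma}q\Z[q]\,Z(\gamma'),
\end{equation}
where $\gamma'$ runs over antidominant vectors.
\end{thm}

For comparison of conventions, the word $(1,1)$ of type $A_1$ gives $\sx_2=Z(-\be_1-\be_2)-q$.

\section{Cluster monomials and crystals}

In this section $\bi$ is an adapted word, except in Proposition~\ref{necessary}. We use the notation of \eqref{decomp}. The following theorem is our main result.

\begin{thm}\label{main}
Let $X$ be a quantum cluster monomial of $\cA(\bi)$ pointed at $\gamma$, or more generally any element satisfying \eqref{KL}. Then $q^{\nu_\gamma(\zeta)}c_X(\zeta)\in\Z[q]$ for all $\zeta\succeq\gamma$, and
\[
\Big(\sum_{\zeta\succeq\gamma} q^{\nu_\gamma(\zeta)}c_X(\zeta)\,\tau^\zeta\Big)\Big|_{q=0}
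=\sum_{b\in\BB(\gamma)}b=\sum_jD^-_{w_j}[\lambda_j,Y_j;\mathbf 1].
\]
\end{thm}

\begin{cor}\label{initial}
For the lift of $\Delta_d(k,m)$, the right-hand side is the single Demazure polynomial
\[
D^-_w[-M\Lambda_d,Y;\mathbf 1],\qquad Y=\tau^{\gamma_d(k,m)},\quad w=s_{i_1}*\cdots*s_{i_k},
\]
where $M$ is the number of factors of $Y$. This covers the initial cluster variables on $L^{u,v}$ for every shuffle of the words of $u$ and $v$. For $v=e$, it says that \eqref{KN} holds at $q=0$.
\end{cor}

\begin{proof}
For $\gamma=\gamma_d(k,m)$, the operators $\mathcal E_{i_l}$ with $l>k$ in Definition~\ref{defB} act trivially. So $\BB(\gamma)=\mathcal E_{i_1}\cdots\mathcal E_{i_k}\{Y\}$, and Theorem~\ref{dem}(i) applies.
\end{proof}

The crystal $\BB(\gamma)$ can also be detected without quantization.

\begin{thm}\label{classical}
The sets $\BB(\gamma)$ are pairwise disjoint. For each antidominant $\gamma$ there are families $C_j$ of positive integers with the following property. Every $P\in\C[z_1,\dots,z_n]$ pointed at $\gamma$, in particular every cluster monomial pointed at $\gamma$, has the form
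\[
P=\sum_jD^-_{w_j}[\lambda_j,Y_j;C_j]+\Big(\text{a linear combination of monomials in }\bigsqcup_{\gamma'\succ\gamma}\BB(\gamma')\Big).
\]
A monomial occurs in all such $P$ if and only if it lies in $\BB(\gamma)$.
\end{thm}

Next we determine when nothing is lost at $q=0$. We call $\BB(\gamma)$ \emph{thin} if, for all $\tau^\zeta\in\BB(\gamma)$ and $l\in e(\bi)$,
\[
\zeta_l>\zeta_{l^+}\ \Longrightarrow\ (\zeta_l,\zeta_{l^+})\in\{(0,-1),(1,0)\}.
\]

\begin{thm}\label{exact}
\begin{enumerate}
\item[(i)] A cluster monomial pointed at $\gamma$ equals $\sum_{b\in\BB(\gamma)}b$ if and only if $\BB(\gamma)$ is thin.
\item[(ii)] Let $\bi$ be reduced, $k\in e(\bi)$ and $d=i_k$. Then \eqref{KN} holds if and only if
\begin{equation}\label{minuscule}
\langle h,u_{\le k}\Lambda_d\rangle\ge-1\quad\text{for every positive real coroot }h.
\end{equation}
Moreover, $\Delta^L(k;\bi)=D^-_{u_{\le k}}[-M\Lambda_d,Y;C]$ for some $C$ if and only if \eqref{minuscule} holds or $M=1$.
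\end{enumerate}
\end{thm}

Condition \eqref{minuscule} holds whenever $\Lambda_d$ is minuscule, hence always in type A. For $k\notin e(\bi)$ both sides of \eqref{KN} are $1$. So (ii) contains the main theorem of \cite{KN1}.

\begin{ex}
Take $G={\rm SL}_5(\C)$ and $\bi=(1,2,3,4,1,2,3,1,2,1)$, as in the introduction of \cite{KN1}. Mutating $(\sx_1,\dots,\sx_{10})$ at $3$, $5$, $6$ produces the cluster variable
\[
\frac1{\tau_2\tau_9}+\frac{\tau_6}{\tau_2\tau_7\tau_8}+\frac{\tau_5}{\tau_2\tau_7}+\frac{\tau_3}{\tau_2\tau_4\tau_8}+\frac{\tau_3\tau_5}{\tau_2\tau_4\tau_6}.
\]
It is pointed at $\gamma=-\be_2-\be_9$, and it is none of the $\Delta^L(k;\bi)$. The set $\BB(\gamma)$ is thin, and the variable equals
\[
D^-_e\Big[-2\Lambda_2,\frac1{\tau_2\tau_9};\mathbf 1\Big]+D^-_{s_1s_3}\Big[-\Lambda_1-\Lambda_3,\frac{\tau_6}{\tau_2\tau_7\tau_8};\mathbf 1\Big].
\]
\end{ex}

\begin{prop}\label{necessary}
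Let $\bi$ be a reduced word that is not adapted, and let $(p_{j,i})$ be arbitrary. Then for some $k\in e(\bi)$ the monomial $\tilde e_{i_k}Y$, which occurs on the right of \eqref{KN}, does not occur in $\Delta^L(k;\bi)$.
\end{prop}

\begin{rem}\label{alluv}
Let $G$ be a simple algebraic group and let $u,v$ be arbitrary. Extend a reduced word of $u$ on the left, and one of $v^{-1}$ on the right, to reduced words of $w_0$. Deleting the added letters first in Theorem~\ref{seeds}, we find a seed of $L^{u,v}$ inside a seed of $L^{w_0,w_0}$, with the same exchange relations. So cluster monomials of $L^{u,v}$ are cluster monomials of $L^{w_0,w_0}$, whose cluster structure does not depend on the reduced word \cite{BFZ,SW}. The $h$-th power of a bipartite Coxeter word, where $h$ is the Coxeter number, is adapted and consists of two reduced words of $w_0$. Thus Theorems~\ref{main} and~\ref{classical} apply to every cluster monomial on every double Bruhat cell of $G$, written in $2l(w_0)$ variables.
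\end{rem}

\section{The proof of Theorems \ref{main}, \ref{classical} and \ref{exact}}

The word $\bi$ is adapted unless we say otherwise. We write $q_l=q^{\kappa_{i_l}}$.

\subsection{A graph on the set of exponents}
For $l\in e(\bi)$ we allow two kinds of \emph{steps}, modelled on the operators of \cite{NZ}:
\[
\zeta\to\zeta+\ba_l\quad\text{if }\zeta_{l^+}<0,\qquad\qquad\zeta\to\zeta-\ba_l\quad\text{if }\zeta_l>0 .
\]
We join $\zeta$ and $\zeta+\ba_l$ by an \emph{edge} if the steps in both directions are allowed, that is, if $\zeta_l\ge0>\zeta_{l^+}$. For antidominant $\gamma$, let $K(\gamma)$ be the connected component of $\gamma$ in this graph. Let $S(\gamma)$ be the set of vectors that can be reached by steps from some antidominant $\gamma'\succeq\gamma$.

Suppose that $l$ is the last position with $\zeta_l>0$, and that $l\in e(\bi)$. Then $\zeta$ is joined to $\zeta-\ba_l$. We call the repeated passage from $\zeta$ to this vector \emph{straightening}.

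\begin{lem}\label{bound}
If $\zeta\in S(\gamma)$, then $\zeta\succeq\gamma$, and $\zeta_l\le0$ for all $l\notin e(\bi)$.
\end{lem}

\begin{proof}
We may assume that $\zeta$ is reached from $\gamma$ itself.

Suppose first that the Cartan matrix is symmetric. We use the linear algebra of graded quiver varieties. Fix vector spaces $F_l$ of dimension $-\gamma_l$. Consider vector spaces $V_l$, zero for $l\notin e(\bi)$, together with linear maps $V_{l^-}\to F_l\to V_l$ and, for $k,l\in e(\bi)$ with $k<l<k^+$, a collection of $|a_{i_k,i_l}|$ linear maps $V_k\to V_l$. Here $V_{l^-}=0$ if $l^-$ does not exist. By \eqref{alt}, all the maps starting at $V_{l^-}$ and all the maps ending at $V_l$ combine into
\[
V_{l^-}\xrightarrow{\ \sigma_l\ }U_l=F_l\oplus\bigoplus_{k\in e(\bi),\ k<l<k^+}V_k^{\oplus|a_{i_k,i_l}|}\xrightarrow{\ \pi_l\ }V_l .
\]
Call these data a \emph{model} of $\zeta=\gamma+\sum_l(\dim V_l)\ba_l$ if each $\sigma_l$ is injective and $\pi_l\sigma_l=0$. Then
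\[
\zeta_l=\dim V_{l^-}+\dim V_l-\dim U_l .
\]
The vector $\gamma$ has a model with all $V_l=0$. Suppose that $\zeta$ has a model.

If $\zeta_{l^+}<0$, then $\dim\ker\pi_{l^+}>\dim V_l$. Replace $V_l$ by $V_l\oplus\C$, extend $\sigma_{l^+}$ to an injection into $\ker\pi_{l^+}$, and compose the maps ending at $V_l$ with the inclusion. This is a model of $\zeta+\ba_l$.

If $\zeta_l>0$, then $\operatorname{rank}\pi_l\le\dim U_l-\dim V_{l^-}<\dim V_l$. In particular $V_l\ne0$, so $l\in e(\bi)$. Replacing $V_l$ by a hyperplane containing the image of $\pi_l$ gives a model of $\zeta-\ba_l$. Hence every vector reached from $\gamma$ has a model, and both claims follow.

In general, take vertices $(i,a)$ with $i\in I$ and $1\le a\le\kappa_i$. Since $\kappa_i|a_{ij}|=\kappa_j|a_{ji}|$, there is a multigraph in which each $(i,a)$ has $|a_{ij}|$ edges to the vertices $(j,\cdot)$ for $j\ne i$, and none to the vertices $(i,\cdot)$. It defines a symmetric Cartan matrix. Replace each letter $i$ of $\bi$ by the block $(i,1),\dots,(i,\kappa_i)$; the new word is adapted. Repeat each coordinate $\zeta_l$ along its block. Then $\ba_l$ becomes the sum of the new vectors $\ba$ over the block of $l$, and a step becomes $\kappa_{i_l}$ successive steps. So the symmetric case implies the general one.
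\end{proof}

\begin{lem}\label{classes}
\begin{enumerate}
\item[(i)] The vector $\gamma$ is the only antidominant vector in $K(\gamma)$, and straightening takes every element of $K(\gamma)$ to $\gamma$. We have $S(\gamma)=\bigsqcup K(\gamma')$, the union over the finitely many antidominant $\gamma'\succeq\gamma$.
\item[(ii)] There is no antidominant $\gamma'\succ-\be_m$. Every $\eta\in S(-\be_m)$ has $\eta_l\le0$ for $l\ge m$.
\item[(iii)] If $\zeta\in S(\gamma)$ and $\eta\in S(\beta)$, then $\theta(\zeta,\eta)\le\theta(\gamma,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{bound}, two antidominant vectors in one component are each $\succeq$ the other, so they are equal. By the same lemma, straightening an element of $S(\gamma)$ is possible until it is antidominant, and it terminates. If $\gamma+\sum t_l\ba_l$ is antidominant, its $l$-th coordinate bounds $t_l$ from above in terms of the $t_k$ with $k<l$. This gives the finiteness.

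(ii) For a nonzero sum $\sum t_l\ba_l$ with all $t_l\ge0$, the first and the last nonzero coordinates are at different positions and are both positive. This gives the first claim. Now form $S(-\be_m)$ for the word $(i_1,\dots,i_m)$ and extend its elements by zeros. By Lemma~\ref{bound} for that word, the resulting set is closed under all steps for $\bi$, and its elements have $\eta_m\le0$.

(iii) Let $l$ be the last position at which $\zeta$ or $\eta$ is positive. Then $l\in e(\bi)$. If $\eta_l>0$, replace $\eta$ by $\eta-\ba_l$; this changes $\theta(\zeta,\eta)$ by $-\kappa_{i_l}\zeta_{l^+}\ge0$. Otherwise replace $\zeta$ by $\zeta-\ba_l$; this changes it by $-\kappa_{i_l}\eta_l\ge0$. By Lemma~\ref{bound} we arrive at antidominant vectors $\gamma'\succeq\gamma$ and $\beta'\succeq\beta$. Finally, $\theta(\gamma',\beta')\le\theta(\gamma,\beta')\le\theta(\gamma,\beta)$ by \eqref{theta}.
\end{proof}

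\begin{prop}\label{KB}
We have $\BB(\gamma)=\{\tau^\zeta\mid\zeta\in K(\gamma)\}$, and \eqref{decomp} holds.
\end{prop}

\begin{proof}
We identify $\zeta$ with $\tau^\zeta$. Let $K_k$ be the component of $(0,\dots,0,\gamma_k,\dots,\gamma_n)$ with respect to the edges with $l\ge k$. Lemmas~\ref{bound} and~\ref{classes} apply to it through the adapted word $(i_k,\dots,i_n)$. We have $K_{n+1}=\{1\}$, and we claim that $K_k=\cO_kK_{k+1}$. Put $i=i_k$.

Let $\gamma_k<0$. Edges with $l>k$ neither depend on nor change the $k$-th coordinate, while an edge with $l=k$ has nonnegative $k$-th coordinate at both ends. So $K_k=\tau_k^{\gamma_k}K_{k+1}$.

Let $\gamma_k=0$ and $\zeta\in K_k$. By Lemma~\ref{bound}, $\zeta_k\ge0$, and $\zeta_l>0$ implies $l\in e(\bi)$. Hence \eqref{signs} shows that $\tilde e_i$ and $\tilde f_i$ either kill $\zeta$ or move it along an edge with $l\ge k$. So $K_k$ is a union of $i$-strings, and it contains $\mathcal E_iK_{k+1}$. If $\zeta$ is the lower end of one of these strings, then $\varphi_i(\zeta)=0$ forces $\zeta_k=0$. Straightening $\zeta$ then uses only positions $l>k$, so $\zeta\in K_{k+1}$. This proves the claim.

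It remains to see that each $\cO_k$ preserves the property of being a union of Demazure crystals with distinct lowest weight monomials. For $\mathcal E_i$ this is Theorem~\ref{dem}(i). Let $\gamma_k=-a<0$, and let $\mu_Y(B^-_w(\lambda))\subset K_{k+1}$. A monomial $Y'\in K_{k+1}$ involves only $\tau_l$ with $l>k$. So $\tilde f_i(\tau_k^{-a}Y')$ equals $\tau_k^{-a}\tilde f_iY'$ if $\varphi_i(Y')>a$, and it is $0$ otherwise. By the tensor product rule, the map
\[
B^-_w(\lambda)\otimes v_{-a\Lambda_i}\to\mathcal Y,\qquad b\otimes v_{-a\Lambda_i}\mapsto\tau_k^{-a}\mu_Y(b),
\]
commutes with all $\tilde f_j$. It also preserves weights. On each Demazure crystal given by Theorem~\ref{dem}(ii), it sends the lowest element to a lowest weight monomial $Y''$. It agrees there with $\mu_{Y''}$, by induction on the height, since $\tilde f_j$ is injective where it is nonzero. The monomials $Y''$ are distinct because multiplication by $\tau_k^{-a}$ is injective.
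\end{proof}

\subsection{Serre relations at $q=0$}
Let $\cR$ be the set of $X=\sum c_X(\zeta)\tau^\zeta\in\mathcal T$ satisfying the following conditions.
\begin{enumerate}
\item[(R1)] If $\zeta_l>0$ for some $l\notin e(\bi)$, then $c_X(\zeta)=0$.
\item[(R2)] If $l\in e(\bi)$ and $r=\zeta_l-\zeta_{l^+}>0$, then
\[
\sum_{s\in\Z}(-1)^sq_l^{\epsilon s}c_X(\zeta+s\ba_l)=0\qquad\text{for }\epsilon=1-r,\ 3-r,\ \dots,\ r-1 .
\]
\end{enumerate}

\begin{lem}
The set $\cR$ is a subalgebra of $\mathcal T$ and contains all quantum cluster monomials.
\end{lem}

\begin{proof}
Condition (R1) says that no frozen variable has a negative exponent. On the line $\zeta+\Z\ba_l$ the exponent of $\sx_l$ is $-r$. Condition (R2) says that $\sum_sc_X(\zeta+s\ba_l)y^s$ is divisible by
$\prod_\epsilon(1+q_l^\epsilon y)=\sum_s\genfrac[]{0pt}{}rs_{q_l}y^s$.
These binomial coefficients are the coefficients of $(\sx_l')^r$, where $\sx'_l$ is the mutation of $\sx_l$. So (R2) for a fixed $l$ says that $X$ lies in the subalgebra generated by $\sx_l$, $\sx'_l$ and the $\sx_k^{\pm1}$, $k\ne l$. This subalgebra is the intersection of $\mathcal T$ with the torus of the adjacent seed \cite[Section~5]{BZ2}. The lemma now follows from the quantum Laurent phenomenon \cite{BZ2}, which holds without inverting the frozen variables \cite{GY}.
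\end{proof}

\begin{prop}\label{serre}
Let $X\in\cR$, and put $\tilde c(\zeta)=q^{-Q(\zeta)}c_X(\zeta)$. Let $S\subset\Z^n$ be closed under steps, possibly empty, with $\supp X\not\subset S$. Let $q^o$ be the lowest power of $q$ occurring in the $\tilde c(\zeta)$ with $\zeta\notin S$, and let $\bar c(\zeta)$ be the coefficient of $q^o$ in $\tilde c(\zeta)$. Then $\bar c$ is constant on each connected component outside $S$. Each such component on which $\bar c\ne0$ contains an antidominant vector.
\end{prop}

\begin{proof}
The set $S$ is a union of components. Let $\zeta\notin S$ and $\zeta_l\ge0>\zeta_{l^+}$. From every point of $\zeta+\Z\ba_l$ one reaches $\zeta$ by steps, so this line does not meet $S$. The value $\epsilon=-(\zeta_l+\zeta_{l^+}+1)$ is allowed in (R2). By \eqref{Qline}, the corresponding relation is
\begin{equation}\label{key}
\sum_{s\in\Z}(-1)^sq_l^{s(s-1)}\,\tilde c(\zeta+s\ba_l)=0 .
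\end{equation}
Only $s=0$ and $s=1$ contribute to the coefficient of $q^o$. Hence $\bar c(\zeta)=\bar c(\zeta+\ba_l)$.

A component on which $\bar c\ne0$ lies in the finite set $\supp X$. By (R1), straightening can be continued inside it until an antidominant vector is reached.
\end{proof}

Given $X\in\cR$ and an antidominant $\gamma$, put $\hat c_X(\zeta)=q^{Q(\gamma)-Q(\zeta)}c_X(\zeta)$. We say that $X$ \emph{crystallizes at} $\gamma$ if all $\hat c_X(\zeta)$ lie in $\Z[q]$, with constant term $1$ for $\zeta\in K(\gamma)$ and $0$ otherwise.

\begin{cor}\label{crit}
Let $X\in\cR$.
\begin{enumerate}
\item[(i)] The support of $X$ lies in the union of the $S(\gamma)$ over the antidominant $\gamma\in\supp X$. So $X$ is determined by its antidominant coefficients, and the $Z(\gamma)$ form a basis of $\cR$.
\item[(ii)] Suppose that $\gamma$ is antidominant, $c_X(\gamma)=1$, and $\hat c_X(\gamma')\in q\Z[q]$ for all other antidominant $\gamma'$. Then $X$ crystallizes at $\gamma$.
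\end{enumerate}
\end{cor}

\begin{proof}
(i) If the first claim failed, Proposition~\ref{serre}, applied to this union, would give an antidominant exponent of $X$ outside it. The last claim follows by triangularity and the finiteness in Lemma~\ref{classes}(i).

(ii) Apply Proposition~\ref{serre} with $S=\varnothing$. The lowest power occurs at an antidominant vector. So $o=-Q(\gamma)$, and $\bar c$ is the characteristic function of $K(\gamma)$.
\end{proof}

\subsection{The completion of the proof of Theorem \ref{main}}

\begin{prop}\label{std}
The element $Z(\gamma)$ crystallizes at $\gamma$.
\end{prop}

\begin{proof}
This is clear for $\gamma=0$. Put $\beta=-\be_m$. By Lemma~\ref{classes}(ii) and Corollary~\ref{crit}(ii), $Z_m$ crystallizes at $\beta$. Suppose that $Z(\gamma)$ crystallizes at $\gamma$, and that $\gamma_l=0$ for $l<m$. By induction, it suffices to treat $Z(\gamma+\beta)$, which is a power of $q$ times $Z(\gamma)Z_m$. The product rule of $\mathcal T$ gives
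\[
\hat c_{Z(\gamma+\beta)}(\chi)=\sum_{\zeta+\eta=\chi}q^{2(\theta(\gamma,\beta)-\theta(\zeta,\eta))}\,\hat c_{Z(\gamma)}(\zeta)\,\hat c_{Z_m}(\eta).
\]
By Corollary~\ref{crit}(i), only $\zeta\in S(\gamma)$ and $\eta\in S(\beta)$ contribute. So all terms lie in $\Z[q]$, by Lemma~\ref{classes}(iii).

Let $\chi$ be antidominant, and consider a term that does not vanish at $q=0$. Then $\zeta\in K(\gamma)$, $\eta\in K(\beta)$ and $\theta(\zeta,\eta)=\theta(\gamma,\beta)$. If $\zeta_l>0$, then $\eta_l<0$ and $\zeta-\ba_l\in S(\gamma)$. This gives $\theta(\zeta-\ba_l,\eta)>\theta(\gamma,\beta)$, contrary to Lemma~\ref{classes}(iii). So $\zeta$ is antidominant, and $\zeta=\gamma$. Now $\eta_l=\chi_l\le0$ for $l<m$, and $\eta_l\le0$ for $l\ge m$ by Lemma~\ref{classes}(ii). Hence $\eta=\beta$ and $\chi=\gamma+\beta$. We conclude by Corollary~\ref{crit}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
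Write $X=Z(\gamma)+\sum_{\gamma'\succ\gamma}f_{\gamma'}Z(\gamma')$ with $f_{\gamma'}\in q\Z[q]$. Then
\[
q^{\nu_\gamma(\zeta)}c_X(\zeta)=\hat c_{Z(\gamma)}(\zeta)+\sum_{\gamma'\succ\gamma}f_{\gamma'}\,q^{\nu_\gamma(\gamma')}\,\hat c_{Z(\gamma')}(\zeta),
\]
where $\hat c_{Z(\gamma')}$ is normalized at $\gamma'$. Since $\gamma$ and $\gamma'$ are antidominant, \eqref{nu} gives $\nu_\gamma(\gamma')\ge0$. By Proposition~\ref{std}, $X$ crystallizes at $\gamma$. The theorem follows from Proposition~\ref{KB}.
\end{proof}

\subsection{The explicit description of the minors}\label{trails}
In this subsection $\bi$ is reduced but need not be adapted. Conditions (R1) and (R2) still make sense. Fix $0\le k\le n$ and $d\in I$, and put
\[
b_l=\langle h_{i_l},s_{i_{l+1}}\cdots s_{i_k}\Lambda_d\rangle\ge0\qquad(l\le k).
\]
Let $\xi$ be the highest weight vector of the integrable simple $U_q(\mathfrak g)$-module $V(\Lambda_d)$. For $c\in\Z_{\ge0}^n$ with $\Lambda_d-\sum_lc_l\alpha_{i_l}=u_{\le k}\Lambda_d$, define $\langle c\rangle$ by
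\[
f_{i_1}^{(c_1)}\cdots f_{i_n}^{(c_n)}\xi=\langle c\rangle\,f_{i_1}^{(b_1)}\cdots f_{i_k}^{(b_k)}\xi .
\]
Put $\langle c\rangle=0$ for all other $c\in\Z^n$. We have $\langle c\rangle\in\Z_{\ge0}[q^{\pm1}]$. Indeed, by \cite{KK} the vector on the left is the class of a graded projective module. The extremal weight space has rank one, so the extremal vector on the right is, up to a shift, the class of the only indecomposable projective module.

Put $\omega_l=\Lambda_d-\sum_{p>l}c_p\alpha_{i_p}$, and define
\begin{equation}\label{trail}
\zeta(c)_l=c_l-\langle h_{i_l},\omega_l\rangle=-c_l-\langle h_{i_l},\omega_{l-1}\rangle,\qquad
\Delta^q=\sum_c\langle c\rangle\,\tau^{\zeta(c)}.
\end{equation}
The map $c\mapsto\zeta(c)$ is an affine bijection of $\Z^n$, and $\zeta(c-\be_l+\be_{l^+})=\zeta(c)+\ba_l$. So the support of $\Delta^q$ lies in one coset of $\sum_l\Z\ba_l$. On vectors of weight $\omega$, the element $x_{-i}(t)$ acts as $\sum_at^{a-\langle h_i,\omega\rangle}f_i^{(a)}$. Hence $\Delta^q|_{q=1}=\Delta_d(k,n)$; this is the trail formula of \cite{BZ1}.

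The $\alpha_i$-string through an extremal weight ends at that weight. Therefore, if $\langle c\rangle\ne0$, $\omega_{l-1}$ is extremal and $\zeta(c)_l\le0$, then
\begin{equation}\label{greedy}
c_l=\max(0,-\langle h_{i_l},\omega_{l-1}\rangle),\quad\text{and $\omega_l$ is extremal.}
\end{equation}

\begin{lem}\label{minor}
The sum $\Delta^q$ satisfies {\rm(R1)} and {\rm(R2)}. Its only antidominant exponent is $\gamma_d(k,n)$, with coefficient $1$. In particular, if $\bi$ is adapted, then $\Delta^q$ crystallizes at $\gamma_d(k,n)$.
\end{lem}

\begin{proof}
If $\langle c\rangle\ne0$ and $\zeta(c)$ is antidominant, then \eqref{greedy} gives $c=(b_1,\dots,b_k,0,\dots,0)$, and so $\zeta(c)=\gamma_d(k,n)$. If $l\notin e(\bi)$, then $f_{i_l}^{(c_l)}$ acts on a vector killed by $e_{i_l}$. So $\langle c\rangle\neq0$ implies $c_l\le\langle h_{i_l},\omega_l\rangle$, which is (R1).

Condition (R2) is a higher Serre relation; compare \cite[Chapter~7]{L}. Let $i=i_l$, and fix $m=c_l+c_{l^+}$ and all other $c_p\ge0$. Let $x=\prod_{l<p<l^+}f_{i_p}^{(c_p)}$ and $a=\langle h_i,\wt x\rangle\ge0$. Then $r=\zeta_l-\zeta_{l^+}=m-a$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $f_i$. By the $q$-binomial theorem,
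\begin{equation}\label{hs}
\sum_{s=0}^m(-1)^sq_l^{\epsilon s}f_i^{(m-s)}xf_i^{(s)}=\frac1{[m]_{q_l}!}\prod_{j=0}^{m-1}\big(\mathsf L-q_l^{\epsilon+m-1-2j}\mathsf R\big)x .
\end{equation}
For the values of $\epsilon$ in (R2), the exponents on the right include $a,a-2,\dots,-a$. Put $\ad y=f_iy-q_l^{\langle h_i,\wt y\rangle}yf_i$. Then $\prod_{j=0}^a(\mathsf L-q_l^{a-2j}\mathsf R)x=\ad^{a+1}x$. This vanishes, because $\ad$ is a skew derivation and $\ad^{1-a_{ij}}f_j=0$ for $j\ne i$. So \eqref{hs} is zero, and (R2) holds. The last claim is Corollary~\ref{crit}(ii).
\end{proof}

Thus \eqref{KN} at $q=0$, for the quantum minor $\Delta^q$, does not depend on Theorem~\ref{qin}.

\begin{proof}[Proof of Proposition \ref{necessary}]
Let $k\in e(\bi)$, $d=i_k$ and $\tau_k=Y_{s,d}$. Suppose that $\tilde e_dY=A_{s,d}Y$ equals $\tau^{\zeta}$, where $\zeta=\zeta(c)$ and $\langle c\rangle\ne0$. Then $\zeta_k=1$, and $\zeta_l\le0$ for $l\ne k$. By \eqref{greedy}, $\zeta_l=0$ for $l<k$ and $\omega_{k-1}=s_d\Lambda_d$. Hence $c_k=0$. By \eqref{greedy} again, $\omega_l=s_d\Lambda_d$ for $k\le l<k^+$, and $\omega_l=\Lambda_d$ for $l\ge k^+$. So $\tau^\zeta=A_kY$, that is, $A_{s,d}=A_k$. Therefore each $j$ with $a_{jd}<0$ occurs exactly once between $k$ and $k^+$. If this holds for all $k\in e(\bi)$, then $\bi$ is adapted.
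\end{proof}

\subsection{The proof of Theorem \ref{classical}}
Again $\bi$ is adapted, and possibly not reduced.

\begin{lem}\label{pos}
The coefficients of $Z(\gamma)$ lie in $\Z_{\ge0}[q^{\pm1}]$.
\end{lem}

\begin{proof}
It suffices to treat $Z_m$. We enlarge the Cartan matrix, a device also used in \cite{Q2}. Add mutually nonadjacent indices $o_1,\dots,o_{m-1}$ with $\kappa_o=1$, $a_{i,o}=-2$ and $a_{o,i}=-2\kappa_i$ for $i\in I$. The word $(i_1,o_1,i_2,\dots,o_{m-1},i_m)$ admits no braid move and has no two equal neighbours, so it is reduced. Take $\Delta^q$ for this word, with $d=i_m$ and $k$ the last position but one. By (R1), its exponents are nonpositive at the new positions.

Erase the new coordinates. This maps the vectors $\ba_l$ of the long word to those of $(i_1,\dots,i_m)$. So it is injective on the coset containing the support, and it preserves (R1) and (R2). Then extend the exponents by zeros to $\Z^n$. By (R1) we have $\zeta_l-\zeta_{l^+}\le0$ on the support whenever $l^+>m$, so no new condition arises. We obtain an element of $\cR$ with coefficients in $\Z_{\ge0}[q^{\pm1}]$ whose only antidominant term is $\tau_m^{-1}$. It equals $Z_m$, by Lemma~\ref{classes}(ii) and Corollary~\ref{crit}(i).
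\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
The sets $\BB(\gamma)$ are disjoint by Lemma~\ref{classes}(i) and Proposition~\ref{KB}. Put $z(\gamma)=Z(\gamma)|_{q=1}=\prod_lz_l^{-\gamma_l}$. By Corollary~\ref{crit}(i), its monomials lie in $\bigsqcup_{\gamma'\succeq\gamma}\BB(\gamma')$. By Proposition~\ref{std} and Lemma~\ref{pos}, each element of $\BB(\gamma)$ occurs in it with a positive coefficient. Let these coefficients define the $C_j$.

If $P$ is pointed at $\gamma$, then $P\in z(\gamma)+\sum_{\gamma'\succ\gamma}\C z(\gamma')$ by triangularity. This gives the formula. If $b\notin\BB(\gamma)$ occurs in $z(\gamma)$, then $b\in\BB(\gamma')$ for some $\gamma'\succ\gamma$, and we can remove $b$ by subtracting a multiple of $z(\gamma')$.
\end{proof}

\subsection{The proof of Theorem \ref{exact}}

\begin{proof}[Proof of {\rm(i)}]
Let $P$ be the cluster monomial, $X$ its lift, and $\Sigma=\sum_{b\in\BB(\gamma)}b$.

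Suppose that $P=\Sigma$. For $\zeta\in K(\gamma)$ we have $c_X(\zeta)=c_{Z(\gamma)}(\zeta)$, since $K(\gamma)$ does not meet $S(\gamma')$ for $\gamma'\succ\gamma$. This coefficient lies in $\Z_{\ge0}[q^{\pm1}]$, is invariant under $q\mapsto q^{-1}$, has lowest term $q^{-\nu_\gamma(\zeta)}$, and takes the value $1$ at $q=1$. Hence $\nu_\gamma(\zeta)=0$, and $Q$ is constant on $K(\gamma)$.

Let $\zeta\in K(\gamma)$ and $r=\zeta_l-\zeta_{l^+}>0$. By Laurent positivity in the seed mutated at $l$ \cite{GHKK}, the part of $P$ on the line $\zeta+\Z\ba_l$ is $(1+A_l)^r$ times a Laurent polynomial with nonnegative integer coefficients. So $r=1$, and $\zeta$ is one of two points $\eta,\eta+\ba_l$ of $K(\gamma)$. By \eqref{Qline}, $\eta_l+\eta_{l^+}=-1$. Thus $(\eta_l,\eta_{l^+})=(0,-1)$, and $\BB(\gamma)$ is thin.

Conversely, suppose that $\BB(\gamma)$ is thin. We use induction on $n$, the case $n=0$ being trivial. Let $P_0=\tau_1^{\gamma_1}P'$ be the sum of the terms of $P$ with $\zeta_1=\gamma_1$, that is, those which do not involve $A_1$. We need three standard facts.
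\begin{enumerate}
\item[(a)] A cluster monomial is determined by the vector at which it is pointed \cite{GHKK}.
\item[(b)] The sum $P_0$ is the product of a cluster monomial reached without mutating $\sx_1$ and a Laurent monomial in $\sx_1$ and the frozen variables (\cite{CL}, \cite[Section~3]{Q2}).
\item[(c)] Let $\sx_l$ be a variable that is never mutated. Then every other cluster variable obtained has order zero in $\sx_l$. This follows by induction, since exchange relations are subtraction-free and their two terms have no common factor.
\end{enumerate}
Freezing $\sx_1$ and setting it equal to $1$ turns the initial seed of $\cA(\bi)$ into that of $\cA(i_2,\dots,i_n)$. So by (b), (c) and (R1), $P'$ is a cluster monomial of the latter algebra. Its crystal is the set $K_2$ from the proof of Proposition~\ref{KB}, which is thin because $\tau_1^{\gamma_1}K_2\subset\BB(\gamma)$. By induction, $P'=\sum_{b\in K_2}b$.

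If $\gamma_1<0$, then $P_0=\Sigma$. Thinness shows that $\sx_1$ has no negative exponent in $\Sigma$. So $P_0$ is a cluster monomial by (b), (c) and (R1), and $P=P_0$ by (a).

If $\gamma_1=0$, then every antidominant exponent of $P$ occurs in $P_0$, so $\gamma$ is the only one. By thinness, a line in (R2) that meets $K(\gamma)$ has $r=1$ and meets it exactly in the two ends of an edge. Hence $\Sigma$, regarded in $\mathcal T$, lies in $\cR$. By Corollary~\ref{crit}(i), $P-\Sigma$ is a linear combination of the $z(\gamma')$. It has no antidominant exponent, so it is zero.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use the notation of Section~\ref{trails}, and put $\gamma=\gamma_d(k,n)$. The positive real coroots that are negative on $u_{\le k}\Lambda_d$ are among the $s_{i_1}\cdots s_{i_{l-1}}h_{i_l}$, $l\le k$, which take the values $-b_l$. So \eqref{minuscule} means that all $b_l\le1$.

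Assume \eqref{minuscule}, and let $\langle c\rangle\ne0$. Suppose that $\omega_{l-1}$ is extremal and has all values $\ge-1$ on positive real coroots. Then either $c_l=0$, or $c_l=1$ and $\omega_l=s_{i_l}\omega_{l-1}$. In both cases $\omega_l$ has the same two properties. So all $\omega_l$ have them.

If $\zeta=\zeta(c)$ is not antidominant, let $l$ be the last position with $\zeta_l>0$, and put $i=i_l$. Then $l\in e(\bi)$, and \eqref{trail} gives $c_l=0$ and $\langle h_i,\omega_l\rangle=-1$. Since $\langle h_i,\omega_{l^+-1}\rangle\ge-1$, we have $c_p=0$ whenever $l<p<l^+$ and $a_{i,i_p}<0$. Then $\zeta_{l^+}\le0$ gives $c_{l^+}=1$. The factor $f_i$ at position $l^+$ can therefore be commuted to position $l$. So $\zeta-\ba_l$ has the same coefficient as $\zeta$. By straightening and Lemma~\ref{minor}, $\zeta\in K(\gamma)$ and its coefficient is $1$. All of $K(\gamma)$ occurs by Theorem~\ref{classical}, so \eqref{KN} holds.

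If $M=1$, then Theorem~\ref{classical} and Lemma~\ref{classes}(ii) show that $\Delta^L(k;\bi)$ is a Demazure polynomial of the stated form.

Finally, suppose that $b_l\ge2$ for some $l$. Let $J=\{j\le k\mid b_j>0\}$. We have $b_k=1$ and $b_j=\delta_{i_j,d}-\sum_{j<p\le k}a_{i_j,i_p}b_p$. So each $j\in J\setminus\{k\}$ is followed by some $p\in J$ with $a_{i_j,i_p}<0$. Since $\bi$ is adapted, descending induction shows that each $j\in J$ is followed by at least $M$ letters $i_j$. Put $\hat\jmath=j^+$ if $M=1$, and $\hat\jmath=j^{++}$ if $M\ge2$. If $j<p$ lie in $J$ and $a_{i_j,i_p}\ne0$, then $\hat\jmath<\hat p$, again by adaptedness. Define
\[
c^0=\sum_{j\le l}b_j\be_j+\sum_{j\in J,\ j>l}b_j\be_{\hat\jmath},\qquad c^1=c^0-\be_l+\be_{\hat l}.
\]
Factors that do not commute keep their relative order, so $\langle c^0\rangle=1$ and $\langle c^1\rangle=[b_l]_{q_l}$. Thus $\Delta^L(k;\bi)$ has the coefficient $b_l\ge2$, and \eqref{KN} fails.

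Let also $M\ge2$. The coordinates of $\zeta^0=\zeta(c^0)$ at $l,l^+,l^{++}$ are $0,-b_l,-b_l$, and $\zeta^1=\zeta(c^1)=\zeta^0+\ba_l+\ba_{l^+}$. By \eqref{Qline},
\[
\nu_\gamma(\zeta^1)=\nu_\gamma(\zeta^0)+3\kappa_{i_l}(b_l-1).
\]
By Lemma~\ref{minor}, $\Delta^q$ crystallizes at $\gamma$, so $\nu_\gamma(\zeta^0)\ge0$. It follows that $q^{\nu_\gamma(\zeta^1)}[b_l]_{q_l}$ vanishes at $q=0$, and hence $\zeta^1\notin K(\gamma)$. So $\Delta^L(k;\bi)$ contains a monomial outside the Demazure crystal.
\end{proof}

\end{document}
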